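\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[allcolors=black]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Flat metrics, long Brownian loops and an averaged P\'olya inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that on a Riemannian two-torus of area $A$, the contractible Brownian loops of duration greater than $\delta$ have total mass at least $A/(2\pi\delta)$, for every $\delta>0$, and that equality holds only for flat metrics. This follows from a sharp, averaged P\'olya inequality for the integrated density of states of an arbitrary periodic metric, which we prove by turning on a mass and finding a quantity that is monotone in it. The result is a time-integrated form of the flat version of a conjecture on heat traces, due to Morpurgo and to Fischetti, Wallis and Wiseman. For metrics depending on one coordinate, we prove the flat version at each fixed time, both for the scalar field with any curvature coupling and for the Dirac field. The original conjecture, which concerns the sphere, is not settled here.
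\end{abstract}

\section{Introduction}

\subsection{Main results}

The Brownian loop measure of a surface depends only on its conformal structure \cite{LW,APPS}, but the duration of a loop depends on the metric. The mass of the loops that last longer than $\delta$ is therefore a functional of the metric, and it is a regularization of $-\log\det(-\Delta)$ \cite{APPS}. For a metric $e^{\varphi}|dx|^2$ on the plane, with $\varphi$ Lipschitz and vanishing outside a bounded open set, Park, Pfeffer and Sheffield \cite{PPS} proved that those loops which are centered in this set have mass
\begin{equation}\label{eq_PPS}
\frac{\operatorname{Area}}{2\pi\delta}+\frac{1}{48\pi}\int|\nabla\varphi|^2dx+o(1)\qquad\text{as }\delta\to0 .
\end{equation}
The second term is nonnegative. On a torus, this is the reason why flat metrics maximize the determinant at fixed area in their conformal class, as in the theorem of Osgood, Phillips and Sarnak \cite{OPS}.

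Constant curvature is expected to be extremal at all time scales. Morpurgo \cite{Mor} studied the local minimality of the heat trace at the round metric of the two-sphere, and the conjecture that bears his name is that this metric is a global minimizer at fixed area, at every time. Fischetti, Wallis and Wiseman \cite{FWW20} arrived at this conjecture from quantum field theory. They extended it to $-\Delta+\xi\mathrm{R}$, where $\mathrm{R}$ is the scalar curvature, and, with the opposite sign, to the square of the Dirac operator. They had earlier found the same signs for deformations of the flat plane, to second order in the amplitude \cite{FWW18}. We are concerned with this flat version, for deformations of arbitrary size.

Let $\Lambda\subset\RR^2$ be a lattice and set $\TT=\RR^2/\Lambda$. By a \emph{density} we mean a measurable function $\rho$ on $\TT$ that lies between two positive constants. It defines a periodic metric $\rho|dx|^2$ on $\RR^2$, whose area per period is $A:=\int_{\TT}\rho\,dx$. We write $N(\lambda)$ for the integrated density of states per period of $-\rho^{-1}\Delta$ (see Section \ref{sec_IDS}) and $Z(t):=\int e^{-t\lambda}dN(\lambda)$ for the heat trace per period. When $\rho$ is constant, $N(\lambda)=A\lambda/4\pi$. The flat version of Morpurgo's conjecture thus reads
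\begin{equation}\label{eq_conj}
Z(t)\geq\frac{A}{4\pi t}\qquad\text{for all }t>0 .
\end{equation}
It would follow from the P\'olya-type inequality $N(\lambda)\geq A\lambda/4\pi$, but this inequality is false in general (Remark \ref{rem_bubble}). Our main result is that it holds on average, at every energy and with the exact constant.

\begin{theorem}\label{thm_main}
For every density $\rho$ and every $L>0$,
\begin{equation}\label{eq_main}
\int_0^L(L-\lambda)\Big(\frac{N(\lambda)}{\lambda}-\frac{A}{4\pi}\Big)d\lambda\geq0 .
\end{equation}
In particular, for every $t>0$,
\begin{equation}\label{eq_integrated}
\int_t^\infty\Big(Z(s)-\frac{A}{4\pi s}\Big)\frac{ds}{s}\geq0 .
\end{equation}
If $\rho$ is smooth and equality holds in \eqref{eq_integrated} for some $t$, then $\rho$ is constant.
\end{theorem}

No bound on the curvature is assumed, and $\rho$ need not be close to a constant. In terms of loops, the theorem says that the area term in \eqref{eq_PPS} is a lower bound at every value of the cutoff.

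\begin{corollary}\label{cor_torus}
On a smooth Riemannian two-torus of area $A$, for every $\delta>0$, the Brownian loop measure of the set of contractible loops with duration greater than $\delta$ is at least $A/(2\pi\delta)$. Equality holds if and only if the metric is flat.
\end{corollary}

There is also a statement in the setting of \cite{PPS}. Let $\mu$ be the Brownian loop measure of the Euclidean plane. For a loop $\ell$ of Euclidean duration $\tau(\ell)$, set $\tau_\rho(\ell):=\int_0^{\tau(\ell)}\rho(\ell(s))ds$.

\begin{corollary}\label{cor_plane}
Let $\rho=e^{\varphi}$, where $\varphi:\RR^2\to\RR$ is continuous with compact support. Then, for every $\delta>0$,
\[
\int\big(\mathbf 1_{\{\tau_\rho(\ell)>\delta\}}-\mathbf 1_{\{\tau(\ell)>\delta\}}\big)\mu(d\ell)\geq\frac{1}{2\pi\delta}\int_{\RR^2}(\rho-1)\,dx ,
\]
and the integral on the left converges absolutely.
\end{corollary}

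\begin{remark}
The classical method for comparing a membrane with a homogeneous one, due to P\'olya and Schiffer \cite{PS} and developed by Laugesen and Morpurgo \cite{LM}, treats sums $\sum_jf(\lambda_j)$ with $f$ convex in $1/\lambda$. The functions $f$ behind \eqref{eq_main} and \eqref{eq_integrated} grow like $\log(1/\lambda)$ at $0$, so they are not of this kind. To our knowledge, \eqref{eq_integrated} had been obtained only in the limit $t\to0$ \cite{OPS,PPS} and to second order in $\log\rho$ \cite{FWW18}. We work on the universal cover because the flat metric of a long torus is known not to minimize the regularized trace of the Green function of the torus itself \cite{DS}.
\end{remark}

For deformations that depend on a single coordinate, no averaging is needed. We call $\rho$ a \emph{ripple} if $\Lambda=\ZZ\times b\ZZ$ for some $b>0$ and $\rho$ is a smooth function of $x_1$ alone. Let $N_\xi$ be the integrated density of states per period of $-\rho^{-1}\Delta+\xi\mathrm{R}$, and let $N_{\mathrm D}(\lambda)$ be the number of states per period of the Dirac operator of $\rho|dx|^2$ in $(0,\lambda]$.

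\begin{theorem}\label{thm_ripple}
Let $\rho$ be a ripple and let $\xi\in\RR$. Then $N_\xi(\lambda)\geq A\lambda/4\pi$ and $N_{\mathrm D}(\lambda)\leq A\lambda^2/4\pi$ for every $\lambda>0$. Hence, for every $t>0$,
\[
\int e^{-t\lambda^2}dN_{\mathrm D}(\lambda)\;\leq\;\frac{A}{4\pi t}\;\leq\;\int e^{-t\lambda}dN_\xi(\lambda).
\]
\end{theorem}

These are the signs predicted in \cite{FWW18,FWW20}. We stress that our results fall short of the full conjectures: we prove \eqref{eq_conj} for general $\rho$ only in the integrated form \eqref{eq_integrated}, and we prove nothing on the sphere.

\subsection{Outline of the proofs}

The Bloch decomposition writes $N$ as an average over a quasi-momentum $k$. After truncating in Fourier space, \eqref{eq_main} becomes a lower bound for $\int_{\RR^2}\tr f(H(k))dk$, where $H(k)$ is a matrix that depends quadratically on $k$. This bound is Proposition \ref{prop_matrix}, and it holds for all positive matrices in place of the multiplication by $\rho$.

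To prove it, we replace $-\Delta$ by $-\Delta+m$. For loops, this means passing to the massive loop measure $e^{-m\tau/2}\mu$ of Camia \cite{Cam}, so that a loop is killed according to its Euclidean duration and counted according to its duration in the metric. We add to $\int\tr f(H)dk$ a correction term, chosen so that the derivative in $m$ of the sum is a negative combination of errors in the trapezoidal rule for $g(\lambda)=-\lambda f'(\lambda)$. The sum is therefore monotone when $g$ is convex. It vanishes for large $m$, and as $m\to0$ the correction term produces exactly the area.

Pairing eigenvalues through a sum rule and then using convexity is a technique of Harrell and Stubbe \cite{HS}, and Stubbe \cite{Stu} obtained sharp semiclassical bounds from monotonicity in a parameter. The shift by $m$ is also the standard regularization in the theory of Brown measures, where the bound on the density of the Brown measure of a circular perturbation \cite{BYZ} corresponds to the degenerate, rank-one case of Proposition \ref{prop_matrix}. The new ingredient is the identity of Claim \ref{claim_identity}.

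The proof of Theorem \ref{thm_ripple}, in Section \ref{sec_ripple}, is independent and more classical. We separate variables and use periodic counterparts of the first trace formulas of Zakharov--Faddeev \cite{ZF} and Zakharov--Shabat \cite{ZS}. For decaying potentials, the scalar inequality so obtained is due to Glaser, Grosse and Martin \cite{GGM} and to Schmincke \cite{Sch}. Its Dirac analogue was applied to surfaces of revolution by Taimanov \cite{Tai}.

\subsection{Open problems}

\begin{enumerate}[leftmargin=*]
\item Does \eqref{eq_conj} hold for every density? It corresponds to $g(\lambda)=t\lambda e^{-t\lambda}$, which is convex only on $[2/t,\infty)$. In Claim \ref{claim_identity}, the terms that may have the wrong sign are thus those involving an eigenvalue below $2/t$.
\item Is there an analogue of \eqref{eq_integrated} on the sphere, with the round metric as reference? Our argument relies on the quasi-momentum, which has no counterpart on a simply connected closed surface.
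\item Does the reverse of \eqref{eq_integrated} hold for the Dirac operator of every periodic metric?
\end{enumerate}

\section{Background}

\subsection{Periodic metrics and the integrated density of states}\label{sec_IDS}

We refer to \cite{Kuc} for the Bloch decomposition. Let $\Lambda^*:=\{q\in\RR^2:q\cdot\Lambda\subset2\pi\ZZ\}$. This lattice has covolume $4\pi^2/|\TT|$, where $|\TT|$ is the Euclidean area of $\TT$. For $k\in\RR^2$, let $\lambda_1(k)\leq\lambda_2(k)\leq\dots$ be the min-max values of
\begin{equation}\label{eq_Rayleigh}
\frac{\int_\TT|(-i\nabla+k)u|^2dx}{\int_\TT\rho|u|^2dx},\qquad u\in H^1(\TT)\setminus\{0\}.
\end{equation}
They are $\Lambda^*$-periodic in $k$. With $\av{\cdot}$ denoting the mean over $k\in\RR^2/\Lambda^*$, we set
\[
N(\lambda):=\av{\#\{j:\lambda_j(k)\leq\lambda\}} .
\]
Comparison with a constant density gives $N(\lambda)\leq\|\rho\|_\infty|\TT|\lambda/4\pi$, so that $N(\lambda)/\lambda$ is bounded. If $g\geq0$ is integrable on $(0,\infty)$ and $f(\lambda):=\int_\lambda^\infty g(s)s^{-1}ds$, then, by Tonelli's theorem,
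\begin{equation}\label{eq_fg}
\av{\textstyle\sum_jf(\lambda_j(k))}=\int f\,dN=\int_0^\infty g(\lambda)\frac{N(\lambda)}{\lambda}d\lambda<\infty .
\end{equation}

Suppose now that $\rho$ is smooth. Let $p_t$ be the heat kernel of the Laplace--Beltrami operator of $(\RR^2,\rho|dx|^2)$ and let $K=\mathrm{R}/2$ be the Gauss curvature. Then $Z(t)=\int_\TT p_t(x,x)\rho(x)dx$. Since $\int_\TT K\rho\,dx=0$, the expansion of McKean and Singer \cite{MS} gives
\begin{equation}\label{eq_MS}
Z(t)=\frac{A}{4\pi t}+\frac{t}{60\pi}\int_\TT K^2\rho\,dx+O(t^2)\qquad\text{as }t\to0 .
\end{equation}
The function $N_\xi$ is defined like $N$, with $\xi\int_\TT\mathrm{R}\rho|u|^2dx$ added to the numerator of \eqref{eq_Rayleigh}. By conformal covariance, the Bloch eigenvalues of the Dirac operator are the numbers $\lambda$ for which
\begin{equation}\label{eq_Dirac}
\big(\sigma_1(-i\partial_1+k_1)+\sigma_2(-i\partial_2+k_2)\big)\Psi=\lambda\sqrt\rho\,\Psi
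\end{equation}
has a nonzero solution $\Psi:\TT\to\mathbb C^2$, where $\sigma_1,\sigma_2$ are the Pauli matrices. We define $N_{\mathrm D}(\lambda)$ as the mean over $k$ of the number of these eigenvalues in $(0,\lambda]$.

\subsection{The Brownian loop measure}\label{sec_loops}

Brownian motion is normalized to have generator $\Delta/2$. On a surface with heat kernel $p_t$, the loop measure is obtained by choosing a root $x$ and a duration $t$ according to $t^{-1}p_{t/2}(x,x)\,dt\,d\!\operatorname{vol}(x)$, sampling a Brownian bridge from $x$ to $x$ of duration $t$, and forgetting the root \cite{LW,APPS}. In the Euclidean plane this weight is $(2\pi t^2)^{-1}dt\,dx$. Multiplying the metric by a smooth factor $\rho$ leaves the measure unchanged up to a reparametrization of the loops, under which the duration $\tau$ becomes $\tau_\rho$ \cite{APPS}.

A loop on $(\TT,\rho|dx|^2)$ is contractible exactly when its lift to $\RR^2$ is closed. The contractible loops of duration greater than $\delta$ therefore have mass
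\begin{equation}\label{eq_mass}
\int_\delta^\infty Z(t/2)\frac{dt}{t}=\int_{\delta/2}^\infty Z(s)\frac{ds}{s}.
\end{equation}

\subsection{Periodic systems on the line}\label{sec_Floquet}

Let $q:\RR\to\RR$ be smooth and $1$-periodic. For $z\in\mathbb C$, we consider the two systems
\[
\text{(H)}\quad Y'=\begin{pmatrix}0&1\\ q+z^2&0\end{pmatrix}Y,
\qquad\qquad
\text{(D)}\quad Y'=\begin{pmatrix}z&-q\\ q&-z\end{pmatrix}Y,
\]
where in case (D) we assume that $q>0$. In each case, let $D(z)$ be half the trace of the monodromy matrix. It is an entire function, real on $\RR$. Let $\gamma(z)\geq0$ be the logarithm of the spectral radius of the monodromy matrix. If $D(z)=\cos\theta$ with $\theta\in\mathbb C$, then $\gamma(z)=|\operatorname{Im}\theta|$. Thus $\gamma$ is the composition of $D$ with the Green function of $\mathbb C\setminus[-1,1]$ with pole at infinity. It is continuous and subharmonic, and it is harmonic wherever $D(z)\notin[-1,1]$.

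For $z=\kappa$ real, let $r(\kappa)\geq0$ be the rotation number, that is, the absolute value of the mean angular velocity of a nonzero real solution. We use the following standard facts \cite{BES}.
\begin{itemize}
\item The function $r$ is even and continuous, and it vanishes for large $|\kappa|$. If $|D(\kappa)|\leq1$, then $\cos r(\kappa)=D(\kappa)$. Otherwise $r(\kappa)\in\pi\ZZ$.
\item In case (H), $D(z)\in[-1,1]$ if and only if $-z^2$ lies in the spectrum of $-d^2/dx^2+q$ on $\RR$. The integrated density of states of this operator at energy $-\kappa^2$ is $r(\kappa)/\pi$. In particular, $r$ is nonincreasing on $[0,\infty)$.
\item In case (D), take $q=\lambda\sigma$, with $\sigma>0$ a fixed periodic function and $\lambda$ the spectral parameter. Then the integrated density of states of the interval $(0,\lambda]$ is $r(\kappa)/\pi$. (The variable $\int\sigma\,dx$ turns (D) into a periodic Dirac system in standard form.)
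\end{itemize}

\section{The averaged P\'olya inequality via a massive deformation}

This section contains the proofs of Theorem \ref{thm_main} and of its two corollaries. We establish the matrix inequality in Section \ref{sec_matrix}, transfer it to periodic metrics in Section \ref{sec_transfer} and return to loops in Section \ref{sec_consequences}.

\subsection{An inequality for matrices}\label{sec_matrix}

\begin{proposition}\label{prop_matrix}
Let $T_1,T_2$ be commuting Hermitian $n\times n$ matrices and let $R$ be a positive definite $n\times n$ matrix. For $k\in\RR^2$ and $m\geq0$, set
\[
Q(k,m):=(k_1-T_1)^2+(k_2-T_2)^2+m,\qquad H(k,m):=R^{-1/2}Q(k,m)R^{-1/2}.
\]
Let $g:[0,\infty)\to[0,\infty)$ be continuous and convex with compact support, and let $f(\lambda):=\int_\lambda^\infty g(s)s^{-1}ds$. Then
\[
\int_{\RR^2}\tr f(H(k,0))\,dk\geq\pi\tr R\int_0^\infty g(s)\,ds .
\]
\end{proposition}

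For $n=1$ there is equality. Note also that $H(k,0)$ is invertible for all but finitely many $k$, so the integrand is defined almost everywhere.

\begin{proof}
For $\lambda>0$, define
\[
\psi(\lambda):=\int_\lambda^\infty g(s)ds,\qquad v(\lambda):=\frac{\psi(\lambda)}{\lambda^2},\qquad u(\lambda):=-\int_\lambda^\infty v(s)ds .
\]
On $(0,\infty)$, the functions $f$ and $v$ are $C^1$ and $u$ is $C^2$. For $m>0$, set
\[
F(k,m):=\tr f(H(k,m)),\qquad U(k,m):=\tr u(H(k,m)).
\]
The eigenvalues of $H$ are the min-max values of $\langle y,Qy\rangle/\langle y,Ry\rangle$. In increasing order, they satisfy
\begin{equation}\label{eq_compare}
\lambda_j(H)\geq\lambda_j(Q)/\|R\| ,
\end{equation}
and they increase with $m$. Since $f$ and $u$ vanish for large $\lambda$, it follows that $F$ and $U$ vanish once $|k|+m$ is large enough. The proposition rests on two claims.

\begin{claim}\label{claim_identity}
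Let $m>0$ and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $H(k,m)$. There are weights $w_{ij}=w_{ij}(k,m)\geq0$, which do not depend on $g$, such that
\begin{equation}\label{eq_identity}
\frac14\Delta_kU+\partial_m\big(m\,\partial_mU-F\big)=\sum_{i,j}\frac{w_{ij}}{\lambda_i\lambda_j}\bigg(\frac{g(\lambda_i)+g(\lambda_j)}{2}-\int_0^1g\big(s\lambda_i+(1-s)\lambda_j\big)ds\bigg).
\end{equation}
\end{claim}

\begin{claim}\label{claim_limit}
As $m\to0$, the quantity $m\int_{\RR^2}\partial_mU(k,m)\,dk$ converges to $\pi\psi(0)\tr R$.
\end{claim}

Let us admit them for a moment. As $g$ is convex, the right-hand side of \eqref{eq_identity} is nonnegative. We integrate \eqref{eq_identity} over $k\in\RR^2$ and $m\in[\epsilon,\infty)$. The term $\Delta_kU$ contributes nothing, because $U(\cdot,m)$ is $C^2$ with compact support. What remains is
\[
\int_{\RR^2}F(k,\epsilon)\,dk\geq\epsilon\int_{\RR^2}\partial_mU(k,\epsilon)\,dk .
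\]
Since $f$ is nonincreasing, $F(k,\epsilon)\leq\tr f(H(k,0))$. We conclude by letting $\epsilon\to0$ and applying Claim \ref{claim_limit}.
\end{proof}

We now prove the two claims.

\begin{proof}[Proof of Claim \ref{claim_identity}]
Write $B:=R^{-1/2}$, $S:=B^2$ and $J_a:=B(k_a-T_a)B$ for $a=1,2$. These matrices are Hermitian, and
\[
\partial_{k_a}H=2J_a,\qquad\partial_{k_a}^2H=2S,\qquad\partial_mH=S,\qquad\partial_m^2H=0 .
\]
We have $H^{-1}=B^{-1}Q^{-1}B^{-1}$, and $Q$ commutes with $T_1$ and $T_2$. Therefore
\begin{equation}\label{eq_sumrule_matrix}
J_1H^{-1}J_1+J_2H^{-1}J_2+mSH^{-1}S=B\big((k_1-T_1)^2+(k_2-T_2)^2+m\big)Q^{-1}B=S .
\end{equation}
Fix an orthonormal basis of eigenvectors of $H$, take all matrix entries in this basis, and set
\[
w_{ij}:=|(J_1)_{ij}|^2+|(J_2)_{ij}|^2+m|S_{ij}|^2=w_{ji}.
\]
The diagonal entries of \eqref{eq_sumrule_matrix} read $S_{ii}=\sum_jw_{ij}/\lambda_j$. Symmetrizing in $i$ and $j$, we deduce that for any function $h$ on $(0,\infty)$,
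\begin{equation}\label{eq_sumrule}
\tr\big(h(H)S\big)=\sum_{i,j}\frac{w_{ij}}{\lambda_i\lambda_j}\cdot\frac{\lambda_ih(\lambda_i)+\lambda_jh(\lambda_j)}{2}.
\end{equation}
We first apply this with $h=-f'$, for which $\lambda h(\lambda)=g(\lambda)$. By Lemma \ref{lem_DK},
\begin{equation}\label{eq_F}
-\partial_mF=-\tr\big(f'(H)S\big)=\sum_{i,j}\frac{w_{ij}}{\lambda_i\lambda_j}\cdot\frac{g(\lambda_i)+g(\lambda_j)}{2}.
\end{equation}

Next, write $h[x,y]:=(h(x)-h(y))/(x-y)$, with $h[x,x]:=h'(x)$. Since $u'=v$, Lemma \ref{lem_DK} gives
\begin{align*}
\tfrac14\Delta_kU&=\tr\big(v(H)S\big)+\sum_{i,j}\big(|(J_1)_{ij}|^2+|(J_2)_{ij}|^2\big)v[\lambda_i,\lambda_j],\\
\partial_m(m\,\partial_mU)&=\tr\big(v(H)S\big)+\sum_{i,j}m|S_{ij}|^2v[\lambda_i,\lambda_j].
\end{align*}
We add these two equalities and apply \eqref{eq_sumrule} with $h=v$. The result is
\[
\tfrac14\Delta_kU+\partial_m(m\,\partial_mU)=\sum_{i,j}\frac{w_{ij}}{\lambda_i\lambda_j}\Big(\lambda_iv(\lambda_i)+\lambda_jv(\lambda_j)+\lambda_i\lambda_jv[\lambda_i,\lambda_j]\Big).
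\]
For $x\neq y$, and by continuity also for $x=y$, we have
\[
xv(x)+yv(y)+xy\,v[x,y]=\frac{x^2v(x)-y^2v(y)}{x-y}=\psi[x,y]=-\int_0^1g\big(sx+(1-s)y\big)ds .
\]
Adding \eqref{eq_F}, we obtain \eqref{eq_identity}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim_limit}]
With the notation of the previous proof, $\partial_mU=\tr(\psi(H)H^{-2}S)$. Moreover,
\[
\tr(H^{-2}S)=\tr(H^{-1}SH^{-1})=\tr(RQ^{-2}).
\]
In a common eigenbasis of $T_1$ and $T_2$, the matrix $Q$ is diagonal, with entries $|k-z_j|^2+m$ for some points $z_j\in\RR^2$. Since $\int_{\RR^2}(|k|^2+m)^{-2}dk=\pi/m$, we get
\[
m\int_{\RR^2}\tr(H^{-2}S)\,dk=\pi\tr R\qquad\text{for every }m>0 .
\]
It remains to bound the error made in replacing $\psi(H)$ by $\psi(0)$. The function $\psi$ is bounded and Lipschitz, so $0\leq\psi(0)-\psi(\lambda)\leq C\sqrt\lambda$ for some constant $C$. By \eqref{eq_compare}, the error is at most
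\[
Cm\|S\|\int_{\RR^2}\tr(H^{-3/2})\,dk\leq Cm\|S\|\|R\|^{3/2}\int_{\RR^2}\tr(Q^{-3/2})\,dk=2\pi nC\|S\|\|R\|^{3/2}\sqrt m ,
\]
which tends to $0$.
\end{proof}

\subsection{From matrices to periodic metrics}\label{sec_transfer}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $L>0$. Let $g(\lambda):=(L-\lambda)_+$, and let $f$ be as in Proposition \ref{prop_matrix}. Then $f$ is nonnegative and nonincreasing, and it vanishes on $[L,\infty)$. Set $\mathcal F(k):=\sum_jf(\lambda_j(k))$, where the $\lambda_j(k)$ are defined by \eqref{eq_Rayleigh}. By \eqref{eq_fg}, the inequality \eqref{eq_main} is equivalent to $\av{\mathcal F}\geq AL^2/8\pi$.

For $P>0$, let $V_P$ be the span of the orthonormal functions $e_q(x):=|\TT|^{-1/2}e^{iq\cdot x}$ with $q\in\Lambda^*$ and $|q|\leq P$. Its dimension $n_P$ satisfies $n_P\sim P^2|\TT|/4\pi$ as $P\to\infty$. We apply Proposition \ref{prop_matrix} to
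\[
T_a:=\operatorname{diag}(-q_a),\qquad R_{qq'}:=\int_\TT\rho\,\overline{e_q}\,e_{q'}\,dx .
\]
The matrix $R$ is positive definite, with $\|R\|\leq\|\rho\|_\infty$ and $\tr R=n_PA/|\TT|$.

The eigenvalues of $H(k,0)$ are the min-max values of the quotient \eqref{eq_Rayleigh} restricted to $V_P$. The $j$-th one is thus at least $\lambda_j(k)$, whence $\tr f(H(k,0))\leq\mathcal F(k)$. In addition, \eqref{eq_compare} shows that $\tr f(H(k,0))=0$ when $|k|\geq P+(L\|\rho\|_\infty)^{1/2}$. As $\mathcal F$ is nonnegative and periodic, there is a constant $C$ independent of $P$ such that
\[
\pi\,\frac{n_PA}{|\TT|}\cdot\frac{L^2}{2}\leq\int_{\RR^2}\tr f(H(k,0))\,dk\leq\pi(P+C)^2\av{\mathcal F}.
\]
Dividing by $\pi P^2$ and letting $P\to\infty$ proves \eqref{eq_main}.

Denote by $E(L)$ the left-hand side of \eqref{eq_main}. It is a continuous and nonnegative function of $L$. We have $\int_t^\infty e^{-s\lambda}s^{-1}ds=\int_\lambda^\infty e^{-ts}s^{-1}ds$ and $e^{-t\lambda}=t^2\int_0^\infty(L-\lambda)_+e^{-tL}dL$. Using \eqref{eq_fg} with $g(\lambda)=e^{-t\lambda}$ and then Fubini's theorem, we find
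\[
\int_t^\infty\Big(Z(s)-\frac{A}{4\pi s}\Big)\frac{ds}{s}=\int_0^\infty e^{-t\lambda}\Big(\frac{N(\lambda)}{\lambda}-\frac{A}{4\pi}\Big)d\lambda=t^2\int_0^\infty e^{-tL}E(L)\,dL .
\]
This proves \eqref{eq_integrated}.

Finally, suppose that equality holds for some $t$. Then $E$ vanishes identically. Differentiating twice, we get $N(\lambda)=A\lambda/4\pi$ for almost every $\lambda$, so that $Z(s)=A/(4\pi s)$ for all $s$. If $\rho$ is smooth, \eqref{eq_MS} forces $K=0$. Then $\log\rho$ is harmonic on $\TT$, hence constant.
\end{proof}

\begin{remark}\label{rem_bubble}
Some averaging is necessary in Theorem \ref{thm_main}. Take $\Lambda=\ZZ^2$ and $\rho(x)=4\epsilon^2(\epsilon^2+|x|^2)^{-2}$ on $[-\frac12,\frac12]^2$. With this metric, the square is the unit sphere with a small hole. As $\epsilon\to0$, its area tends to $4\pi$ and its Neumann eigenvalues tend to the eigenvalues $0,2,2,2,6,\dots$ of the sphere (see \cite{RT} for Neumann problems with small holes). The Neumann eigenvalues bound the $\lambda_j(k)$ from below. So for $\lambda\in(1,2)$ and $\epsilon$ small, $N(\lambda)\leq1<A\lambda/4\pi$.
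\end{remark}

\subsection{Some consequences for Brownian loops}\label{sec_consequences}

\begin{proof}[Proof of Corollary \ref{cor_torus}]
By uniformization, the torus is isometric to $(\RR^2/\Lambda,\rho|dx|^2)$ for some lattice $\Lambda$ and some smooth density $\rho$, and it is flat exactly when $\rho$ is constant. The statement then follows from \eqref{eq_mass} and Theorem \ref{thm_main} with $t=\delta/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_plane}]
We work with rooted loops. Let $M:=\exp\|\varphi\|_\infty$ and suppose that $\varphi$ is supported in the disk $B(0,a)$. The integrand in the statement vanishes unless $\ell$ meets this disk and $\tau(\ell)\in[\delta/M,M\delta]$. For durations in this range, the diameter of a Brownian bridge has uniformly Gaussian tails. Such loops therefore have finite mass, and the integral, which we call $I(\varphi)$, converges absolutely.

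Assume first that $\varphi$ is smooth. For $n>4a$, let $\rho_n$ be the $n\ZZ^2$-periodic function that agrees with $\rho$ on $S_n:=[-n/2,n/2]^2$. Contractible loops on $\RR^2/n\ZZ^2$ correspond to planar loops rooted in $S_n$. By Corollary \ref{cor_torus} and the conformal invariance recalled in Section \ref{sec_loops},
\[
I_n:=\int_{\{\ell(0)\in S_n\}}\big(\mathbf 1_{\{\tau_{\rho_n}>\delta\}}-\mathbf 1_{\{\tau>\delta\}}\big)d\mu\geq\frac{1}{2\pi\delta}\int_{\RR^2}(\rho-1)\,dx .
\]
A loop rooted in $S_n$ contributes differently to $I_n$ and to $I(\varphi)$ only if its duration is in $[\delta/M,M\delta]$ and it meets a nontrivial translate of $B(0,a)$ by $n\ZZ^2$. Its diameter is then at least $n/4$, so these loops have mass $O(n^2e^{-cn^2})$ for some $c>0$. The contribution to $I(\varphi)$ of the loops rooted outside $S_n$ tends to $0$ by dominated convergence. Hence $I_n\to I(\varphi)$, which settles the smooth case.

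In general, choose smooth functions $\varphi_j\leq\varphi$, supported in $B(0,a+1)$, that converge uniformly to $\varphi$. Then $I(\varphi)\geq I(\varphi_j)\geq(2\pi\delta)^{-1}\int(e^{\varphi_j}-1)dx$, and we let $j\to\infty$.
\end{proof}

\section{Ripples via the Lyapunov exponent}\label{sec_ripple}

We turn to Theorem \ref{thm_ripple}, keeping the notation of Section \ref{sec_Floquet}. We first bound the integral of the rotation number and then separate variables.

\subsection{The integral of the rotation number}

\begin{proposition}\label{prop_rotation}
We have
\[
\int_0^\infty r(\kappa)\,d\kappa\geq-\frac{\pi}{4}\int_0^1q\,dx\quad\text{in case \emph{(H)}},\qquad
\int_0^\infty r(\kappa)\,d\kappa\leq\frac{\pi}{4}\int_0^1q^2dx\quad\text{in case \emph{(D)}}.
\]
\end{proposition}

\begin{proof}
Set $c:=-\frac12\int_0^1q\,dx$ in case (H) and $c:=\frac12\int_0^1q^2dx$ in case (D). By Lemma \ref{lem_Riccati},
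\begin{equation}\label{eq_gamma}
\gamma(s)=s-\frac{c}{s}+O(s^{-2})\qquad\text{as }s\to+\infty .
\end{equation}
In particular, $D$ is not constant. Let $\nu:=\frac1{2\pi}\Delta\gamma$ be the Riesz measure of $\gamma$ in the half-plane $\Pi:=\{\operatorname{Re}z>0\}$, and let
\[
G(z):=\int_\Pi\log\Big|\frac{z+\bar\zeta}{z-\zeta}\Big|\,\nu(d\zeta)\geq0
\]
be its Green potential. We need to know $\nu$ on the real axis.

\begin{claim}\label{claim_Riesz}
The function $r$ is absolutely continuous, and the restriction of $\nu$ to $(0,\infty)$ is $\pi^{-1}|r'(\kappa)|d\kappa$.
\end{claim}

The proof of this claim is given below. Set $X:=\int_0^\infty\kappa|r'(\kappa)|d\kappa$. Since $r$ has compact support, an integration by parts gives $\int_0^\infty r\,d\kappa\leq X$, with equality in case (H), where $r$ is nonincreasing. Let $G_0\leq G$ be the Green potential of the restriction of $\nu$ to $(0,\infty)$. By the claim,
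\begin{equation}\label{eq_G0}
sG_0(s)\to\frac{2X}{\pi}\qquad\text{as }s\to+\infty .
\end{equation}

In case (H), a point $z\in\Pi$ with $D(z)\in[-1,1]$ has $z^2\in\RR$ and is therefore real. Hence $G=G_0$. The function $h:=\gamma+G$ is nonnegative and harmonic in $\Pi$, and $h(s)/s\to1$ as $s\to+\infty$. By the Herglotz representation, $h$ is the sum of $\operatorname{Re}z$ and the Poisson integral of a nonnegative measure. Thus $G_0(s)\geq s-\gamma(s)$. Together with \eqref{eq_gamma} and \eqref{eq_G0}, this gives $X\geq\pi c/2$, as required.

In case (D), the Hermitian part of the coefficient matrix has norm $\operatorname{Re}z$ for $z\in\Pi$, so $\gamma(z)\leq\operatorname{Re}z$. The function $\operatorname{Re}z-\gamma$ is then nonnegative and superharmonic in $\Pi$, and by the Riesz decomposition theorem it dominates its Green potential $G$. Thus $G_0(s)\leq s-\gamma(s)$, and \eqref{eq_gamma} and \eqref{eq_G0} give $X\leq\pi c/2$. The two theorems of potential theory used here can be found in \cite{AG}.
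\end{proof}

\begin{proof}[Proof of Claim \ref{claim_Riesz}]
The real points at which $D=\pm1$ or $D'=0$ are isolated. They carry no mass for $\nu$, since $\gamma$ is locally bounded. Consider an open interval between two consecutive such points. If $|D|>1$ on it, then $r$ is constant there and $\gamma$ is harmonic nearby.

Otherwise $|D|<1$ and $D'\neq0$ on the interval, and $r$ is a real-analytic and strictly monotone branch of $\arccos D$. Near any point of the interval, $r$ extends to a holomorphic function which is real only on the real axis, and $\gamma=|\operatorname{Im}r|$. So $\gamma$ is harmonic on each side of the axis, and its normal derivative jumps by $2|r'(\kappa)|$ across it. This identifies $\nu$. Finally, $r$ is continuous, and it is smooth and monotone between the isolated points above, so it is absolutely continuous.
\end{proof}

\subsection{Separation of variables}

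\begin{proof}[Proof of Theorem \ref{thm_ripple}]
Fix $\lambda>0$ and expand in Fourier series in $x_2$. The transverse momentum $\kappa$ ranges over $k_2+2\pi b^{-1}\ZZ$. Summing over it and averaging over $k_2$ amounts to integrating over $\RR$ against $b\,d\kappa/2\pi$.

In the scalar case, set $q:=\rho(\xi\mathrm{R}-\lambda)$. By the min-max principle, the number of Bloch eigenvalues at most $\lambda$ with transverse momentum $\kappa$ is the number of eigenvalues at most $-\kappa^2$ of $(-i\partial_1+k_1)^2+q$ on $\RR/\ZZ$. Its mean over $k_1$ is $r(\kappa)/\pi$, with $r$ the rotation number of (H). Since $\int_\TT\mathrm{R}\rho\,dx=0$, Proposition \ref{prop_rotation} yields
\[
N_\xi(\lambda)=\frac{b}{\pi^2}\int_0^\infty r(\kappa)\,d\kappa\geq-\frac{b}{4\pi}\int_0^1q\,dx=\frac{A\lambda}{4\pi}.
\]

In the Dirac case, write $e^{ik\cdot x}\Psi(x)=e^{i\kappa x_2}(Y_1(x_1),iY_2(x_1))$. Then \eqref{eq_Dirac} becomes the system (D) with $z=\kappa$ and $q=\lambda\sqrt\rho$. By Proposition \ref{prop_rotation} again,
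\[
N_{\mathrm D}(\lambda)=\frac{b}{\pi^2}\int_0^\infty r(\kappa)\,d\kappa\leq\frac{b\lambda^2}{4\pi}\int_0^1\rho\,dx=\frac{A\lambda^2}{4\pi}.
\]
The inequalities for the heat traces follow from the identities $\int e^{-t\lambda}dN_\xi=t\int_\RR e^{-t\lambda}N_\xi(\lambda)d\lambda$ and $\int e^{-t\lambda^2}dN_{\mathrm D}=2t\int_0^\infty\lambda e^{-t\lambda^2}N_{\mathrm D}(\lambda)d\lambda$, together with $N_\xi\geq0$.
\end{proof}

\section{Appendix}

We record the two standard computations used above.

\begin{lemma}\label{lem_DK}
Let $s\mapsto H(s)$ be a smooth family of positive definite matrices. If $u\in C^1(0,\infty)$, then $\frac{d}{ds}\tr u(H)=\tr(u'(H)H')$. If $u\in C^2(0,\infty)$, then $\tr u(H)$ is $C^2$ and
\[
\frac{d^2}{ds^2}\tr u(H)=\tr\big(u'(H)H''\big)+\sum_{i,j}|H'_{ij}|^2\,u'[\lambda_i,\lambda_j],
\]
where the entries are taken in an orthonormal eigenbasis of $H(s)$ with eigenvalues $\lambda_i$.
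\end{lemma}

\begin{proof}
For $u(\lambda)=\lambda^p$, both formulas follow by expanding the derivative of a product and using the cyclicity of the trace. They thus hold for polynomials. For $s$ in a compact interval, the spectra lie in a compact interval $I\subset(0,\infty)$, and the two right-hand sides are bounded by constant multiples of $\|u\|_{C^1(I)}$ and $\|u\|_{C^2(I)}$ respectively. The general case follows by polynomial approximation in these norms. The same argument applies to families with several parameters.
\end{proof}

\begin{lemma}\label{lem_Riccati}
As $s\to+\infty$, we have $\gamma(s)=s+\frac1{2s}\int_0^1q\,dx+O(s^{-2})$ in case \emph{(H)} and $\gamma(s)=s-\frac1{2s}\int_0^1q^2dx+O(s^{-2})$ in case \emph{(D)}.
\end{lemma}

\begin{proof}
Take $z=s$. In case (H), set $y:=Y_2/Y_1-s$, so that $y'=q-2sy-y^2$ and $Y_1'/Y_1=s+y$. In case (D), set $y:=Y_2/Y_1$, so that $y'=q-2sy+qy^2$ and $Y_1'/Y_1=s-qy$. In both cases, $\eta:=y-q/(2s)$ satisfies $|\eta'+2s\eta|\leq C/s$ whenever $|\eta|\leq1/s$ and $s\geq1$, where $C>0$ depends only on $q$.

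For large $s$, the flow over one period therefore maps the interval $\{|\eta|\leq C/s^2\}$ into itself and has a fixed point in it. This provides a periodic solution $y=q/(2s)+O(s^{-2})$. The number $\exp\int_0^1(Y_1'/Y_1)\,dx$ is then an eigenvalue of the monodromy matrix. It exceeds $1$ and the matrix has determinant $1$, so it equals $e^{\gamma(s)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPS} M. Ang, M. Park, J. Pfeffer and S. Sheffield. Brownian loops and the central charge of a Liouville random surface. \emph{Ann. Probab.} 50 (2022), 1322--1358.

\bibitem{AG} D. H. Armitage and S. J. Gardiner. \emph{Classical Potential Theory}. Springer, 2001.

\bibitem{BYZ} S. Belinschi, Z. Yin and P. Zhong. The Brown measure of a sum of two free random variables, one of which is triangular elliptic. \emph{Adv. Math.} 441 (2024).

\bibitem{BES} B. M. Brown, M. S. P. Eastham and K. M. Schmidt. \emph{Periodic Differential Operators}. Birkh\"auser, 2013.

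\bibitem{Cam} F. Camia. Off-criticality and the massive Brownian loop soup. arXiv:1309.6068.

\bibitem{DS} P. Doyle and J. Steiner. Blowing bubbles on the torus. arXiv:1710.09865.

\bibitem{FWW18} S. Fischetti, L. Wallis and T. Wiseman. What spatial geometries do $(2+1)$-dimensional quantum field theory vacua prefer? \emph{Phys. Rev. Lett.} 120 (2018), 261601.

\bibitem{FWW20} S. Fischetti, L. Wallis and T. Wiseman. Does the round sphere maximize the free energy of $(2+1)$-dimensional QFTs? arXiv:2003.09428.

\bibitem{GGM} V. Glaser, H. Grosse and A. Martin. Bounds on the number of eigenvalues of the Schr\"odinger operator. \emph{Comm. Math. Phys.} 59 (1978), 197--212.

\bibitem{HS} E. M. Harrell and J. Stubbe. On trace identities and universal eigenvalue estimates for some partial differential operators. \emph{Trans. Amer. Math. Soc.} 349 (1997), 1797--1809.

\bibitem{Kuc} P. Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.} 53 (2016), 343--414.

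\bibitem{LM} R. S. Laugesen and C. Morpurgo. Extremals for eigenvalues of Laplacians under conformal mapping. \emph{J. Funct. Anal.} 155 (1998), 64--108.

\bibitem{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128 (2004), 565--588.

\bibitem{MS} H. P. McKean and I. M. Singer. Curvature and the eigenvalues of the Laplacian. \emph{J. Differential Geom.} 1 (1967), 43--69.

\bibitem{Mor} C. Morpurgo. Local extrema of traces of heat kernels on $S^2$. \emph{J. Funct. Anal.} 141 (1996), 335--364.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.} 80 (1988), 148--211.

\bibitem{PPS} M. Park, J. Pfeffer and S. Sheffield. Brownian loops on non-smooth surfaces and the Polyakov--Alvarez formula. arXiv:2302.02358.

\bibitem{PS} G. P\'olya and M. Schiffer. Convexity of functionals by transplantation. \emph{J. Analyse Math.} 3 (1954), 245--346.

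\bibitem{RT} J. Rauch and M. Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{Sch} U.-W. Schmincke. On Schr\"odinger's factorization method for Sturm--Liouville operators. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 80 (1978), 67--84.

\bibitem{Stu} J. Stubbe. Universal monotonicity of eigenvalue moments and sharp Lieb--Thirring inequalities. \emph{J. Eur. Math. Soc.} 12 (2010), 1347--1353.

\bibitem{Tai} I. A. Taimanov. The Weierstrass representation of spheres in $\RR^3$, the Willmore numbers, and soliton spheres. \emph{Proc. Steklov Inst. Math.} 225 (1999), 322--343.

\bibitem{ZF} V. E. Zakharov and L. D. Faddeev. Korteweg--de Vries equation: a completely integrable Hamiltonian system. \emph{Funct. Anal. Appl.} 5 (1971), 280--287.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat. Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media. \emph{Soviet Phys. JETP} 34 (1972), 62--69.

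\end{thebibliography}

\end{document}
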